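\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\hk}{\operatorname{hk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Simple covers and multicover relations in the HOMFLY-PT skein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the multicover disk crossing formula, or pentagon identity, of Nakamura and Hu from two disks to curves of any genus with any positive number of boundary components, and to self-crossings. The formula is explicit and free of multiplicities. The curves after the crossing are those surfaces, glued from unbranched covers of the given curves, which are not themselves multiple covers. Each occurs exactly once and carries the elementary partition function of its own topological type, and their boundaries form an explicit link. We prove formulas of the same kind for an elliptic node and for the inverse of a partition function. The proofs rest on a decomposition theorem for Hecke algebra state sums.
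\end{abstract}

\maketitle

\section{Introduction}

This article determines how the skein valued partition function of a bordered curve changes when its boundary passes through a crossing. Section \ref{ssec:background} explains the origin of the question, and Section \ref{ssec:results} contains the answer.

\subsection{Background and motivation}\label{ssec:background}
Ekholm and Shende \cite{ES19} count holomorphic curves in a Calabi-Yau threefold by the classes of their boundaries in the HOMFLY-PT skein of a Lagrangian. The skein relations match the two degenerations that occur in generic one-parameter families. At a hyperbolic node, two boundary strands cross and a glued curve appears. At an elliptic node, the interior of a curve crosses the Lagrangian and a curve with an additional unknotted boundary appears. Since an embedded curve is accompanied by its multiple covers, one wants versions of these relations for entire partition functions.

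Ekholm, Kucharski, and Longhi \cite{EKL20} found such \emph{multicover skein relations} for disks in the $U(1)$-skein, and also treated an example with an annulus. In the full skein, the hyperbolic relation for two distinct disks is the pentagon identity of Nakamura \cite[Theorems 1.4 and 5.1]{Nak24} and Hu \cite{Hu24}. Nakamura also introduced the BPS partition functions
\[
\Psi^{\pm(g,l)}(t)=\exp\Big(\pm\sum_{i\geq1}\frac{t^i}{i}(s^i-s^{-i})^{2g+l-2}P_i^{\otimes l}\Big),
\]
where the $P_i$ are the power sums in the skein of the solid torus, and proved inversion, elliptic, and gluing formulas for them \cite[Theorem 1.2]{Nak24}.

More recently, Liu, Peng, and Zhu \cite[Theorem 4.1]{LPZ26} obtained crossing identities for power sums in the form of congruences at roots of unity, and used them to prove the framed LMOV conjecture. The extension of the multicover skein relations to more general elementary curves is recorded as an open problem in \cite{CKN26}. We give this extension in closed form.

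\subsection{Main results}\label{ssec:results}
Let $W_\lambda$ be the element of the skein of the solid torus that corresponds to the Schur function $s_\lambda$. Write $c(\square)$ and $\hk(\square)$ for the content and the hook length of a box. For $g\geq0$ and $l\geq1$, the \emph{elementary partition function} of genus $g$ with $l$ boundary components is
\begin{equation}\label{eq:elem}
Z^{(g,l)}(t)=\sum_\lambda t^{|\lambda|}\,\zeta_\lambda^{\,2g+l-2}\,W_\lambda^{\otimes l},\qquad
\zeta_\lambda=\prod_{\square\in\lambda}s^{c(\square)}\big(s^{\hk(\square)}-s^{-\hk(\square)}\big).
\end{equation}
This is the bordered analogue of the local curve formula of Bryan and Pandharipande \cite{BP08}. Its one-row terms are, up to sign, the weights used in \cite{CKN26}. For disks and annuli it agrees with the BPS partition functions: by \cite[Theorem 1.2(d),(e)]{Nak24}, we have $Z^{(0,1)}(-t)=\Psi^{-(0,1)}(t)$ and $Z^{(0,2)}=\Psi^{(0,2)}$.

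A \emph{curve} in an oriented $3$-manifold $M$ is a compact connected oriented surface $C$ with non-empty boundary, together with an embedding of $\partial C$ as a framed link in $M$ and a \emph{weight} $t_C$. The weight is a constant times a monomial of positive degree in finitely many formal variables. A \emph{configuration} $\X$ is a family of curves with disjoint boundaries, finitely many in each degree. Its partition function $Z(\X)$ is obtained by inserting $Z^{(g,l)}(t_C)$ along $\partial C$ for every $C\in\X$, where $(g,l)$ is the type of $C$. Each coefficient involves finitely many curves, so only the isotopy classes of the finite sublinks matter.

Fix a ball in which the boundary of a configuration consists of one positive crossing. Let $\Sigma$ be the union of the one or two curves that meet the ball, and let $p_1,p_2\in\partial\Sigma$ be the points on the upper and the lower strand.

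\begin{defn}
A \emph{glued cover} is a finite unbranched cover of $\Sigma$, of any degree $\geq0$ over each component, together with a matching of some points over $p_1$ with equally many points over $p_2$. We regard it as an oriented surface by attaching a band for each matched pair. Its weight is $\prod_C t_C^{d_C}$, where $d_C$ is the degree over the component $C$ of $\Sigma$.

A map of glued covers is a map of covers that takes matched pairs to matched pairs and unmatched points to unmatched points. A glued cover is \emph{simple} if it is connected and every map out of it is injective.
\end{defn}

In other words, the simple glued covers are the connected ones that do not multiply cover another.

\begin{thm}[multicover crossing]\label{thm:crossing}
Let $\Sigma^\#$ consist of one simple glued cover from each isomorphism class, with boundaries on the explicit link of Section \ref{ssec:formula}. Then
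\[
Z(\Sigma)=Z(\Sigma^\#).
\]
Outside the ball, the boundaries of $\Sigma^\#$ form a positive braid along $\partial\Sigma$. Inside the ball, the unmatched sheets cross negatively, and the matched sheets follow the oriented smoothing in a layer between them. The identity holds in the skein of a regular neighbourhood of the union of $\partial\Sigma$ and the ball, and hence in the presence of any other curves.
\end{thm}

The braid is obtained by sorting the sheets lexicographically. The first cases are as follows.
\begin{itemize}
\item Two disks have three simple glued covers. This is the pentagon identity.
\item A disk that crosses itself gives one disk in each degree $n\geq1$ and a single annulus.
\item A disk and an annulus give the disk and one annulus for each primitive cyclic word in two letters. These annuli are braided like the periodic orbits of the Lorenz template.
\end{itemize}

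The case of annuli contains a crossing formula for arbitrary decorations. We write $L(\Phi)$ for the satellite of a framed link $L$ with pattern $\Phi$, and $W_\lambda^*$ for the dual basis.

\begin{cor}\label{cor:colours}
Let $L\subset M$ be a framed $l$-component link with a chosen positive crossing. Join its components to the cores of $l$ further solid tori by annuli of weights $t_1,\dots,t_l$, and let $\X$ be the result of applying Theorem \ref{thm:crossing}. Then
\[
t_1^{|\lambda_1|}\cdots t_l^{|\lambda_l|}\,L(W_{\lambda_1}\otimes\dots\otimes W_{\lambda_l})=(1\otimes W^*_{\lambda_1}\otimes\dots\otimes W^*_{\lambda_l})\,Z(\X).
\]
By linearity, this gives a formula for crossings and self-crossings of all $\Psi^{\pm(g,l)}$.
\end{cor}

For two distinct curves other than two disks, infinitely many new curves are unavoidable in a formula of pentagon shape. This holds for elementary and for BPS partition functions (Proposition \ref{prop:infinite}).

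We next give the counterparts of \cite[Theorem 1.2(a),(b)]{Nak24}. Let $C$ have type $(g,l)$, with boundary on the cores of $l$ solid tori, and fix $p\in C$. A \emph{signed cover} is a finite unbranched cover of $C$ with a sign at each point over $p$. Maps preserve the signs, and simplicity is defined as before. A cover with $n_\pm$ points of sign $\pm$ has weight $t_+^{n_+}t_-^{n_-}$. Let $C(t_+,t_-)$ be the configuration of all simple signed covers, on the link of Section \ref{sec:elliptic}. Let $\U$ denote evaluation on the zero-framed unknot.

\begin{thm}\label{thm:elliptic}
Let $g\geq0$ and $l\geq1$.
\begin{itemize}
\item[(a)] \emph{(inverse)} $Z^{(g,l)}(t)^{-1}$ is the partition function of $C(-a^{-1}t,t)$ with the negative cover of degree one removed.
\item[(b)] \emph{(crossing a Lagrangian)} $(1^{\otimes l}\otimes\U)\big(Z^{(g,l+1)}(t)\big)=Z\big(C(t,-a^{-1}t)\big)$.
\end{itemize}
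\end{thm}

The ordinary skein relations compute the HOMFLY-PT polynomial of any link. The multicover relations do the same for all colours at once.

\begin{cor}\label{cor:links}
For any framed $l$-component link $L\subset S^3$, the multicover relations transform
\[
\Psi_L=\sum_{\lambda_1,\dots,\lambda_l}t^{|\lambda_1|+\dots+|\lambda_l|}L(W_{\lambda_1}\otimes\dots\otimes W_{\lambda_l})\,W_{\lambda_1}\otimes\dots\otimes W_{\lambda_l}
\]
into the partition function of a configuration in $l$ solid tori with weights of the form $\pm a^kt^d$, in finitely many steps in each degree.
\end{cor}

\begin{rmk}
All results are skein theoretic, and we make no assertion about moduli spaces of holomorphic curves. The curves on the right-hand sides are always elementary: Corollary \ref{cor:colours} does not re-expand the result in BPS partition functions.
\end{rmk}

\subsection{Overview}
Section \ref{sec:skein} collects facts about Hecke algebras and expands a crossing of two cables. In Section \ref{sec:statesums} we introduce state sums and decompose them into elementary curves (Theorem \ref{thm:decomposition}). We deduce Theorem \ref{thm:elliptic} in Section \ref{sec:elliptic}, and Theorem \ref{thm:crossing} and the corollaries in Section \ref{sec:crossing}.

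\section{The HOMFLY-PT skein}\label{sec:skein}

Let $\Lambda$ be the ring $\Q[a^{\pm1},s^{\pm1}]$ with all $s^n-s^{-n}$, $n\geq1$, inverted, and put $z=s-s^{-1}$. The skein $\Sk(M)$ is the $\Lambda$-module spanned by isotopy classes of framed oriented links in $M$, subject to three relations: $L_+-L_-=zL_0$, a positive framing twist equals $a$, and a split zero-framed unknot equals $(a-a^{-1})/z$. The hook formula \cite{Ais97} reads
\begin{equation}\label{eq:unknot}
\U(W_\lambda)=\zeta_\lambda^{-1}\prod_{\square\in\lambda}\big(as^{2c(\square)}-a^{-1}\big).
\end{equation}

\subsection{The Hecke algebra}
The skein $H_n$ of a cube with $n$ inputs at the bottom and $n$ outputs at the top is the Hecke algebra of $S_n$. In a product, the left factor is placed on top. Let $T_w$ be the positive permutation braid of $w\in S_n$, that is, the positive braid which joins the input $i$ to the output $w(i)$ and in which no two strands cross twice. For $\sigma_i=(i,i+1)$ and $T_i=T_{\sigma_i}$ we have
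\begin{equation}\label{eq:mult}
T_iT_w=\begin{cases}T_{\sigma_iw}&\text{if }w^{-1}(i)<w^{-1}(i+1),\\ T_{\sigma_iw}+zT_w&\text{otherwise.}\end{cases}
\end{equation}
We use the following standard facts.

\begin{itemize}
\item[(H1)] $H_n$ is a direct sum of matrix algebras over $\Lambda$, with matrix units $E^\lambda_{ij}$ for $\lambda\vdash n$ and $1\leq i,j\leq f_\lambda$. The closure of $E^\lambda_{ii}$ in the solid torus is $W_\lambda$ \cite{AM98,Bla00}.
\item[(H2)] The bases $T_w$ and $T_{w^{-1}}$ are dual for the standard symmetrizing trace, whose Schur elements are $\gamma_\lambda=z^{-n}\zeta_\lambda$ \cite[Sections 7.2, 8.1, 10.5]{GP00}. Equivalently,
\[
\sum_{w\in S_n}T_w\otimes T_{w^{-1}}=\sum_{\lambda\vdash n}\gamma_\lambda\sum_{i,j}E^\lambda_{ij}\otimes E^\lambda_{ji}.
\]
\item[(H3)] The Murphy elements $J_1=1$, $J_{i+1}=T_iJ_iT_i$ commute with each other, and $T_i$ commutes with $J_j$ for $j\neq i,i+1$. A symmetric polynomial in $J_1,\dots,J_n$ acts on the summand $\lambda$ by its value at $(s^{2c(\square)})_{\square\in\lambda}$. The $n$-cable of a positive framing twist is $a^nJ_1\cdots J_n$ \cite{AM98,Mat99}.
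\end{itemize}

Let $u_n\in H_n$ be the central element that acts on the summand $\lambda$ by $(f_\lambda\gamma_\lambda)^{-1}$. By (H2), for every $y\in H_n$,
\begin{equation}\label{eq:slide}
\sum_wT_wy\otimes T_{w^{-1}}=\sum_wT_w\otimes yT_{w^{-1}},\qquad\qquad \sum_wT_wu_nT_{w^{-1}}=1.
\end{equation}

\subsection{A crossing of two cables}
Let $\beta=\beta_{m,n}\in S_{m+n}$ be given by $\beta(i)=n+i$ for $i\leq m$ and $\beta(m+j)=j$ for $j\leq n$. Thus $T_\beta$ is the positive crossing of an $m$-cable over an $n$-cable. Let $D_{p,q}\subset S_{p+q}$ be the set of permutations that are increasing on the first $p$ and on the last $q$ letters. Finally, let
\begin{equation}\label{eq:N}
N=T_2^{-1}T_1^{-1}T_3^{-1},
\end{equation}
and let $N_k$ be the cable of this $4$-braid with widths $m-k,k,k,n-k$ at the bottom. In the next lemma, $\otimes$ denotes juxtaposition of braids.

\begin{lem}\label{lem:cables}
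We have
\[
T_\beta=\sum_{k=0}^{\min(m,n)}z^k\sum_{\xi,\xi',\pi}(T_{\xi'}\otimes T_\xi)\,N_k\,(1_{m-k}\otimes T_\pi\otimes T_{\pi^{-1}}\otimes1_{n-k})\,(T_{\xi^{-1}}\otimes T_{\xi'^{-1}}),
\]
where $\xi\in D_{m-k,k}$, $\xi'\in D_{k,n-k}$, and $\pi\in S_k$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:rooks}
T_{\beta^{-1}}T_\beta=\sum_\rho z^{|\rho|}T_\rho,
\end{equation}
where $\rho$ runs over the products of disjoint transpositions $(i,m+j)$ with $1\leq i\leq m$ and $1\leq j\leq n$, and $|\rho|$ is the number of transpositions.

Call the strands of $T_{\beta^{-1}}$ that start at positions $j$ and $n+i$ \emph{row $j$} and \emph{column $i$}. Row $j$ meets the columns in the order $1,\dots,m$ and ends at position $m+j$. Column $i$ meets the rows in the order $n,\dots,1$ and ends at position $i$. Multiply $T_\beta$ by the crossings of $T_{\beta^{-1}}$ one at a time. In each resulting term $T_w$, let the row or column at position $p$ carry the number $w^{-1}(p)$. Initially row $j$ carries $m+j$ and column $i$ carries $i$. By \eqref{eq:mult}, at each crossing both may keep their numbers. If the row carries the larger number, they may also exchange them, with a factor $z$.

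Inductively, on arrival at their crossing, row $j$ carries $m+j$ if it has made no exchange and some $i'<i$ otherwise. Similarly, column $i$ carries $i$ if it has made no exchange and some $m+j'$ with $j'>j$ otherwise. So an exchange is possible exactly when neither has made one before. This proves \eqref{eq:rooks}.

Each $\rho$ with $|\rho|=k$ corresponds to a unique triple $(\xi,\xi',\pi)$, where $\xi$ and $\xi'$ record the moved letters and $\pi$ their matching. We claim that
\[
T_\rho=(T_\xi\otimes T_{\xi'})\big(1_{m-k}\otimes T_{\beta_{k,k}}(T_\pi\otimes T_{\pi^{-1}})\otimes1_{n-k}\big)(T_{\xi^{-1}}\otimes T_{\xi'^{-1}}).
\]
Indeed, in the bottom factor a moving strand crosses only fixed strands on the side where it starts. In the top factor it crosses only fixed strands on the other side. In the middle factor only moving strands cross, each pair at most once.

Now multiply \eqref{eq:rooks} on the left by $T_{\beta^{-1}}^{-1}$, which is a cable of $T_2^{-1}T_1^{-1}T_3^{-1}T_2^{-1}$. The factor $T_\xi\otimes T_{\xi'}$ slides through it and becomes $T_{\xi'}\otimes T_\xi$. The cable of the last $T_2^{-1}$ cancels $T_{\beta_{k,k}}$, which leaves $N_k$.
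\end{proof}

Formula \eqref{eq:rooks} is the Hecke algebra counterpart of the classical decomposition of a space of matrices according to rook placements, compare \cite{Sol90}.

\section{Skein valued state sums}\label{sec:statesums}

In this section we attach a skein valued power series to a finite amount of combinatorial data, and show that it is the partition function of an explicit configuration.

\subsection{Patterns and their graphs}
\begin{defn}
A \emph{pattern} consists of a finite set $\A$ of \emph{labels} with a fixed point free involution $h\mapsto\bar h$, a finite totally ordered set of \emph{types}, and for each type $\kappa$ a non-empty cyclically ordered subset $\A_\kappa\subset\A$ that contains no pair $h,\bar h$.

A \emph{graph} $\Gamma$ of the pattern is a finite set $V$ of vertices, each with a type, together with bijections $w_h:V_h\to V_{\bar h}$, $h\in\A$, such that $w_{\bar h}=w_h^{-1}$. Here $V_h$ is the set of vertices whose type $\kappa$ satisfies $h\in\A_\kappa$.
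\end{defn}

We view $\Gamma$ as a ribbon graph in which the half-edge $(x,h)$ is joined to $(w_hx,\bar h)$, and hence as an oriented surface of Euler characteristic $\chi(\Gamma)$. A \emph{morphism} is a type-preserving map that commutes with all $w_h$. It is an unbranched cover of a union of components. A graph is \emph{simple} if it is connected and every morphism out of it is injective.

\subsection{The lexicographic order}
Fix a sequence of labels $\eta_1,\eta_2,\dots$. We define total preorders $\preceq_j$ on the vertices of any graph, with strict parts $\prec_j$ and equivalence relations $\sim_j$. The preorder $\preceq_0$ compares types. For $j\geq1$ and $h=\eta_j$, the preorder $\preceq_j$ agrees with $\preceq_{j-1}$, except that for $x\sim_{j-1}y$ in $V_h$ we set
\[
x\preceq_jy\iff w_hx\preceq_{j-1}w_hy.
\]
On each graph these preorders become successively finer and stabilize to a preorder $\preceq$, with equivalence relation $\sim$. By induction, every morphism $\varphi$ satisfies
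\begin{equation}\label{eq:pullback}
x\preceq y\iff\varphi(x)\preceq\varphi(y).
\end{equation}
We call the sequence \emph{admissible} if, in every graph, $x\sim y$ in $V_h$ implies $w_hx\sim w_hy$. This holds if every label occurs infinitely often, for instance if we run through $\A$ periodically. From now on the sequence is admissible. Then $\Gamma/{\sim}$ is a graph and the projection is a morphism. By \eqref{eq:pullback}, $\preceq$ is a total order on $\Gamma/{\sim}$. The passage to $\Gamma/{\sim}$ is Moore's minimization of a finite automaton \cite{Moo56}.

\begin{lem}\label{lem:reduced}
The preorder $\preceq$ is a total order on $\Gamma$ if and only if the components of $\Gamma$ are simple and pairwise non-isomorphic.
\end{lem}

\begin{proof}
Suppose that $\preceq$ is an order. By \eqref{eq:pullback}, every morphism out of a union of components is injective. So the components are simple, and no two of them are isomorphic. Conversely, the projection to $\Gamma/{\sim}$ maps a simple component isomorphically onto a component. If all components are simple and no two are isomorphic, the projection is therefore injective.
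\end{proof}

\subsection{Tracks}
\begin{defn}
A \emph{track} for a pattern consists of disjoint cubes $B_h\subset M$, $h\in\A$, and disjoint framed arcs in their complement. For each type $\kappa$ and each $h\in\A_\kappa$ there is one arc \emph{of type $\kappa$}. It runs from the top of $B_{\bar h}$ to the bottom of $B_{h'}$, where $h'$ is the successor of $h$ in $\A_\kappa$. At the top and at the bottom of each cube, the arcs are attached from left to right in the order of their types.
\end{defn}

An \emph{ordered graph} is a graph with a total order $<$ on $V$ along which the types weakly increase. It determines a framed link $\langle\Gamma\rangle\subset M$. Namely, we replace each arc of type $\kappa$ by parallel strands, one for each vertex of type $\kappa$, and we place $T_{w_h}$ in $B_h$. Here the orders on $V_h$ and $V_{\bar h}$ turn $w_h$ into a permutation. The components of $\langle\Gamma\rangle$ correspond to the boundary circles of the surface $\Gamma$. Deleting components of $\Gamma$ gives the corresponding sublink, because a positive permutation braid remains one when strands are deleted.

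Choose a variable $t_\kappa$ for each type, and let $t^\Gamma$ be the product of these variables over the vertices of $\Gamma$. By Lemma \ref{lem:reduced}, every finite union of distinct simple graphs is ordered by $\preceq$, and these orders are compatible. The resulting links and the weights $t^\Gamma$ make the isomorphism classes of simple graphs into a configuration, the \emph{configuration of the track}.

A \emph{block} in an ordered graph is an interval $b\subset V$ of vertices of the same type. Fix one arc of each type. To \emph{mark} $b$ means to insert $u_{|b|}$ on the strands of $b$ along that arc. Let $\langle\Gamma\rangle_0\in\Sk(M)$ be obtained from $\langle\Gamma\rangle$ by marking, for each type, the block of all vertices of that type. The \emph{state sum} of the track is
\begin{equation}\label{eq:statesum}
\sum_\Gamma z^{-\chi(\Gamma)}\,t^\Gamma\,\langle\Gamma\rangle_0,
\end{equation}
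where $\Gamma$ runs over the isomorphism classes of ordered graphs, including the empty one.

\subsection{Decomposition into elementary curves}

\begin{thm}\label{thm:decomposition}
The state sum of a track is equal to the partition function of its configuration.
\end{thm}

The proof is a repeated gauge fixing, in the spirit of B\'edard's successive refinement of parabolic subgroups \cite{Bed85}. Let $b$ be a block of type $\kappa$. A \emph{move at $b$} replaces $(w_h,w_{\bar h})$ by $(w_h\xi,\xi^{-1}w_{\bar h})$ for a single $h\in\A_\kappa$ and a permutation $\xi$ of $b$.

\begin{lem}\label{lem:gauge}
Let $\Y$ be a set of graphs on a fixed ordered set of typed vertices. Suppose that $\Y$ is closed under moves at a block $b\subset V_h$. Then
\[
\sum_{\Gamma\in\Y}\langle\Gamma\text{ with $b$ marked}\rangle=\sum_{\substack{\Gamma\in\Y\\ w_h\text{ increasing on }b}}\langle\Gamma\rangle.
\]
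The same holds if fixed blocks disjoint from $b$ are marked in all terms.
\end{lem}

\begin{proof}
Let $h=h_1,\dots,h_k$ be the labels of the type of $b$, in cyclic order. The pairs $\{h_i,\bar h_i\}$ are distinct, so the moves define a free action of $(S_{|b|})^k$. Each orbit contains exactly one graph $\Gamma'$ for which all $w'_{h_i}$ are increasing on $b$. It suffices to treat one orbit. For the graph obtained from $\Gamma'$ by $(\xi_1,\dots,\xi_k)$ we have
\[
T_{w_{h_i}}=T_{w'_{h_i}}T_{\xi_i},\qquad T_{w_{\bar h_i}}=T_{\xi_i^{-1}}T_{w'_{\bar h_i}}.
\]
Its link is therefore $\langle\Gamma'\rangle$ with $T_{\xi_{i+1}}T_{\xi_i^{-1}}$ inserted on the strands of $b$ along the $i$-th arc, which runs from $B_{\bar h_i}$ to $B_{h_{i+1}}$. Indices are taken modulo $k$.

Sum over $\xi_2,\dots,\xi_k$. By the first identity in \eqref{eq:slide}, for $i<k$ a factor directly to the right of $T_{\xi_{i+1}}$ on the $i$-th arc can be moved directly to the left of $T_{\xi_{i+1}^{-1}}$ on the next arc. In this way we move first the mark and then $T_{\xi_1^{-1}}$ to the $k$-th arc. The mark and $\xi_1$ now occur only in the product $T_{\xi_1}u_{|b|}T_{\xi_1^{-1}}$, whose sum over $\xi_1$ is $1$. What remains is the sum of the unmarked terms with $\xi_1=1$. Marks on other strands play no role.
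\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Fix the ordered set $V$ of typed vertices. Let $\Omega_j$ be the set of graphs on $V$ in which $x<y$ implies $x\preceq_jy$. For $\Gamma\in\Omega_j$ the $\sim_j$-classes are blocks, and we let $\langle\Gamma\rangle_j$ be the result of marking all of them. Put
\[
Q_j=\sum_{\Gamma\in\Omega_j}\langle\Gamma\rangle_j.
\]
The factor $z^{-\chi(\Gamma)}t^\Gamma$ depends only on $V$. Up to this factor, $Q_0$ is the contribution of $V$ to \eqref{eq:statesum}.

\smallskip
\emph{Step 1. A move at a $\sim_j$-class does not change $\preceq_i$ for $i\leq j$.}
Let the move be given by $h$ and $\xi$, and use induction on $i$. The preorder $\preceq_i$ depends only on $\preceq_{i-1}$ and on the map that sends $x$ to the $\sim_{i-1}$-class of $w_{\eta_i}x$. If $\eta_i=h$, this map is unchanged because $\xi x\sim_ix$. If $\eta_i=\bar h$, it is unchanged because $\xi^{-1}$ preserves each $\sim_{i-1}$-class. In all other cases $w_{\eta_i}$ itself is unchanged.

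\smallskip
\emph{Step 2. $Q_{j-1}=Q_j$.}
Let $h=\eta_j$ and $i\in\{j-1,j\}$. By Step 1, the graphs in $\Omega_i$ with a given partition into $\sim_i$-classes form a set that is closed under moves at each class. We apply Lemma \ref{lem:gauge} to the classes in $V_h$ one after the other. This is allowed: a move at one of them never uses the label $\bar h$, and so it does not change $w_h$ on the others. We find that $Q_i$ is a sum over
\[
\Omega_i'=\{\Gamma\in\Omega_i: w_h\text{ is increasing on each $\sim_i$-class in }V_h\},
\]
with only the classes outside $V_h$ marked. Those classes are the same for $i=j-1$ and $i=j$. It remains to show that $\Omega'_{j-1}=\Omega'_j$.

Let $\Gamma\in\Omega'_{j-1}$, and let $x<y$ in $V_h$ with $x\sim_{j-1}y$. Then $w_hx<w_hy$, hence $w_hx\preceq_{j-1}w_hy$, and hence $x\preceq_jy$. So $\Gamma\in\Omega'_j$.

Conversely, let $\Gamma\in\Omega'_j\subset\Omega_{j-1}$, and let $x,y$ be as before. If $x\sim_jy$, then $w_hx<w_hy$ by assumption. Otherwise $x\prec_jy$, so that $w_hx\prec_{j-1}w_hy$, which again forces $w_hx<w_hy$. So $\Gamma\in\Omega'_{j-1}$.

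\smallskip
\emph{Step 3. The limit.}
There are finitely many graphs on $V$. For large $j$, the set $\Omega_j$ therefore consists of the graphs for which the projection to $(\Gamma/{\sim},\preceq)$ is weakly increasing, and the marked blocks are its fibres.

Now let $V$ vary. Collect the terms with a given quotient $\Gamma_0$ and given degrees $d_C\geq1$ over the components $C$ of $\Gamma_0$. By Lemma \ref{lem:reduced}, $\Gamma_0$ runs over the finite unions of distinct simple graphs. The ordered graphs in question arise by replacing each vertex of $C$ by an interval of length $d_C$ and choosing a permutation $\pi\in S_{d_C}$ for each edge of $C$. By \eqref{eq:pullback}, every such choice has quotient $\Gamma_0$, and it occurs exactly once. The corresponding term is the cable of $\langle\Gamma_0\rangle$, with $T_\pi$ and $T_{\pi^{-1}}$ on the two sides of each edge and with one $u_{d_C}$ at each vertex.

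We sum over the permutations by (H2). Each edge receives a partition $\lambda\vdash d_C$ and a factor $\gamma_\lambda$. Each of its two half-edges receives a matrix index, which is shared by the two sides of the edge at that end. Multiplication along the arcs forces consecutive half-edges at a vertex to have the same partition and the same index. Since $C$ is connected, there is a single $\lambda$, and each vertex contributes $f_\lambda\cdot(f_\lambda\gamma_\lambda)^{-1}$. Each boundary circle carries a diagonal matrix unit, whose closure is $W_\lambda$. If $C$ has $l$ boundary circles, they are thus decorated by
\begin{equation}\label{eq:tqft}
\sum_{\lambda\vdash d_C}\gamma_\lambda^{-\chi(C)}\,W_\lambda^{\otimes l}.
\end{equation}
Together with the factor $(z^{-\chi(C)}t^C)^{d_C}$, this is the term of degree $d_C$ in \eqref{eq:elem}. Summing over $\Gamma_0$ and the degrees proves the theorem.
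\end{proof}

The evaluation \eqref{eq:tqft} is the usual computation in a two-dimensional field theory. For Hecke algebras, such theories were studied by Fock, Tatitscheff, and Thomas \cite{FTT21}.

\begin{ex}\label{ex:ribbon}
Let $\Sigma$ be a finite configuration. Choose a ribbon graph $G$ without loops or isolated vertices that thickens to $\Sigma$. Then $G$ is a pattern: the types are its vertices, in any order, and the labels are its half-edges. The graphs of this pattern are the finite covers of $G$, and the simple ones are the components of $G$. The framed link $\partial\Sigma$, with a cube on each side of each edge, is a track. Give one vertex in each component $C$ the weight $t_C$, and all other vertices the weight $1$. By Theorem \ref{thm:decomposition}, the state sum is $Z(\Sigma)$.

Here and below the specialization of the variables is allowed, because there are finitely many ordered graphs with given degrees over $\Sigma$.
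\end{ex}

\section{Inverses and crossing a Lagrangian}\label{sec:elliptic}

Let $C$ be as in Theorem \ref{thm:elliptic}. Choose $G$ as in Example \ref{ex:ribbon} with a leaf $v$ at $p$, and let $h$ be the half-edge at $v$. Replace the type $v$ by two types $v^+<v^-$, both with the single label $h$, of weights $t_+$ and $t_-$. Give all other types the weight $1$. Replace the arc of $v$ by two parallel copies, and add a positive framing twist to the copy of type $v^+$. The graphs of the new pattern are the signed covers. We define $C(t_+,t_-)$ to be the configuration of this track.

\begin{prop}\label{prop:signed}
We have
\[
Z\big(C(t_+,t_-)\big)=\sum_\lambda\zeta_\lambda^{\,2g+l-2}\prod_{\square\in\lambda}\big(t_+as^{2c(\square)}+t_-\big)\,W_\lambda^{\otimes l}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:decomposition}, it suffices to compute the state sum. Consider the covers of degree $n$ with $k$ positive signs, and apply Lemma \ref{lem:gauge} to the two blocks over $v$. Then $w_h=\xi$ runs over $D_{k,n-k}$. By (H3), the cubes $B_{\bar h}$, $B_h$ and the two arcs between them together carry
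\[
a^kT_\xi\,J_1\cdots J_k\,T_{\xi^{-1}}=a^kJ_{\xi(1)}\cdots J_{\xi(k)}.
\]
This equality follows by induction on the length of $\xi$. Indeed, if $\xi\neq1$, there is an $i$ such that $\{\xi(1),\dots,\xi(k)\}$ contains $i+1$ but not $i$. Then $\sigma_i\xi\in D_{k,n-k}$ is shorter, $T_\xi=T_iT_{\sigma_i\xi}$, and we use $T_iJ_iT_i=J_{i+1}$.

The weighted sum over $k$ and $\xi$ is the central element $y=\prod_{i=1}^n(t_+aJ_i+t_-)$. Since $y=\sum_wT_wu_nyT_{w^{-1}}$, we obtain the degree $n$ part of the state sum of $G$ with $y$ inserted on the arc of $v$. In the evaluation \eqref{eq:tqft}, this multiplies the term $\lambda$ by the eigenvalue of $y$, which is given by (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Part (b) follows from Proposition \ref{prop:signed} and \eqref{eq:unknot}.

For (a), note that every non-empty partition has a box of content zero. Hence $Z(C(-a^{-1}t,t))=1$. Consider the negative cover of degree one. By induction on $j$, each of its vertices is maximal for $\preceq_j$ among all vertices over the same vertex of $G$. Its boundary is therefore the rightmost strand throughout the track and crosses no other strand. So it splits off as a factor $Z^{(g,l)}(t)$ in the skein algebra of the solid tori.
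\end{proof}

\begin{rmk}\label{rmk:several}
The same proof applies to $r$ pairwise non-adjacent leaves, each of which contributes its own product over the boxes. It evaluates $r$ boundary components of $Z^{(g,l+r)}$ on unknots at once, in terms of simple covers with signs over $r$ points.
\end{rmk}

\section{Multicover crossings}\label{sec:crossing}

\subsection{The crossing formula}\label{ssec:formula}
Let $\Sigma$ be as in Theorem \ref{thm:crossing}. Choose $G$ as in Example \ref{ex:ribbon} with two non-adjacent leaves $v_1,v_2$, whose arcs are the upper and the lower strand of the crossing. Let $h_1,h_2$ be their half-edges. Thus the upper strand runs from $B_{\bar h_1}$ at the bottom left to $B_{h_1}$ at the top right, and the lower strand runs from $B_{\bar h_2}$ at the bottom right to $B_{h_2}$ at the top left.

Add two labels $e,\bar e$. Replace the type $v_1$ by $v_1^0<v_1^1$ and the type $v_2$ by $v_2^1<v_2^0$, with
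\[
\A_{v_1^0}=\{h_1\},\qquad\A_{v_1^1}=\{h_1,e\},\qquad\A_{v_2^1}=\{h_2,\bar e\},\qquad\A_{v_2^0}=\{h_2\}.
\]
The graphs of this pattern are the glued covers, with $w_e$ as the matching, and the two notions of morphism agree. We put the weights of the curves on vertices other than $v_1,v_2$.

To obtain a track, replace the crossing by the braid $N$ from \eqref{eq:N}. Place $B_e$ at the foot of its second strand and $B_{\bar e}$ at the foot of its third strand:
\[
\begin{tikzpicture}[scale=.75,thick,over/.style={preaction={draw,white,line width=5pt,-}}]
\draw[->] (2,0)--(0,3);
\draw[over,->] (0,0)--(2,3);
\node at (0,-.45) {$v_1$};\node at (2,-.45) {$v_2$};
\node at (3.3,1.5) {$\rightsquigarrow$};
\draw[->] (4.5,0)--(7.3,3);
\draw[over,->] (5.7,0)--(5.7,.6)--(4.5,3);
\draw[over,->] (7.3,0)--(7.3,.6)--(8.5,3);
\draw[over,->] (8.5,0)--(5.7,3);
\node[draw,fill=white,inner sep=2pt] at (5.7,.35) {\scriptsize$e$};
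\node[draw,fill=white,inner sep=2pt] at (7.3,.35) {\scriptsize$\bar e$};
\node at (4.5,-.45) {$v_1^0$};\node at (5.7,-.45) {$v_1^1$};
\node at (7.3,-.45) {$v_2^1$};\node at (8.5,-.45) {$v_2^0$};
\end{tikzpicture}
\]
At the top the arcs have types $v_2^1,v_2^0,v_1^0,v_1^1$ from left to right, as required. We define $\Sigma^\#$ to be the configuration of this track. It has the shape described in Theorem \ref{thm:crossing}, since the braids in $B_e$ and $B_{\bar e}$ can be pushed down out of the ball. The link depends on $G$ and on the admissible sequence, and the theorem holds for every choice.

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
By Theorem \ref{thm:decomposition}, it suffices to show that the old and the new track have the same state sum. Fix the numbers $m$ and $n$ of vertices over $v_1$ and $v_2$. Fix also the bijections on all edges of $G$ other than the two leaf edges.

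In the old state sum, apply Lemma \ref{lem:gauge} to the blocks over $v_1$ and $v_2$. This removes their marks and makes $w_{h_1}$ and $w_{h_2}$ the identity. The ball and the four adjacent cubes then carry $T_{\beta_{m,n}}$.

In the new state sum, consider the terms with $k$ matched pairs. They have $k$ more edges, and hence an extra factor $z^k$. Apply Lemma \ref{lem:gauge} with the label $h_1$ to the two blocks over $v_1$, and with the label $h_2$ to the two blocks over $v_2$. These applications do not interfere, because $h_2\neq\bar h_1$. The four marks disappear, and we are left with a sum over
\[
\xi=w_{h_1}\in D_{m-k,k},\qquad\xi'=w_{h_2}\in D_{k,n-k},\qquad\pi=w_e\in S_k.
\]
After summing over $k$, the ball and the four adjacent cubes carry the right-hand side of Lemma \ref{lem:cables}. Everywhere else the two diagrams agree. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:colours}]
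By \eqref{eq:elem}, the left-hand side is the coefficient of $W_{\lambda_1}\otimes\dots\otimes W_{\lambda_l}$ in the partition function of the annuli. That partition function is $Z(\X)$ by Theorem \ref{thm:crossing}.
\end{proof}

\begin{rmk}\label{rmk:mirror}
Reversing the orientation of $M$ inverts $a$ and $s$ and fixes $W_\lambda$, see \cite[Section 2]{Nak24}. It multiplies $\zeta_\lambda$ by $\prod_\square(-s^{-2c(\square)})$. By (H3), it therefore turns $Z^{(g,l)}(t)$ into $Z^{(g,l)}((-a)^{-\chi}t)$ with $\chi=2-2g-l$ framing twists on one boundary circle. Weights and framings in Theorem \ref{thm:crossing} are arbitrary. So its mirror image is a formula for a negative crossing, with the same list of curves.
\end{rmk}

\subsection{Examples}

\begin{ex}[two disks]
Let $G$ consist of two disjoint edges. The connected glued covers are the two disks and their boundary connected sum. In their configuration all cubes contain trivial braids, because the order over each non-distinguished vertex is copied from the adjacent leaf. We obtain the two disks in the opposite vertical order, with the glued disk of weight $t_1t_2$ between them. Replacing $t_i$ by $-t_i$ gives \cite[Theorem 5.1]{Nak24}.
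\end{ex}

\begin{ex}[a disk crossing itself]
A connected glued cover is a chain or a cycle of $n$ copies of the disk. A chain is a disk, and hence simple. Every cycle covers the cycle of length one, which is an annulus. If the original disk has weight $t$, we thus obtain one disk of each weight $t^n$, $n\geq1$, and one annulus of weight $t$.
\end{ex}

\begin{ex}[a disk and an annulus]
Apart from the disk, a connected glued cover is a cyclic cover of the annulus in which each sheet is either matched or not. This is a cyclic word in two letters. The cover is simple if and only if the word is not a proper power.

Represent the disk by one edge ending in $v_1$. Represent the annulus by a cycle with two vertices $v,v'$, with the leaf $v_2$ attached to $v$. Let $\alpha$ and $\alpha'$ be the half-edges at $v$ and $v'$ that point in a fixed direction around the cycle. Take the sequence that starts with $\bar h_2$ and then repeats $\alpha',\alpha,h_2,e,\bar h_1$. It orders the vertices over $v$ lexicographically by their periodic words and copies this order to the other vertices. It is admissible, because a periodic word determines its shifts in both directions.

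Only $B_\alpha$ and $B_{\bar\alpha}$ then contain non-trivial braids, namely the positive permutation braids of the shift and of its inverse. The former is the Lorenz braid of Birman and Williams \cite{BW83}. This case can be viewed as a skein version of Amitsur's factorization of $\det(1-A-B)$ over primitive cyclic words \cite{Ami80}. For counts of periodic orbits in a related setting, see \cite{CEL26,Par26}.
\end{ex}

\subsection{Infinitely many curves are needed}
Let each of $\Psi_1,\Psi_2$ be a partition function $Z^{(g,l)}$ or $\Psi^{\pm(g,l)}$ with $g\geq0$ and $l\geq1$, in the variable $t_1$ and $t_2$ respectively. Place one boundary circle of $\Psi_1$ on the horizontal curve of a punctured torus, and one of $\Psi_2$ on the vertical curve. Place all other circles in separate solid tori. In the skein algebra, define $\Phi$ by
\[
\Psi_1\Psi_2=\Psi_2\,\Phi\,\Psi_1 .
\]

\begin{prop}\label{prop:infinite}
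If $\Psi_1$ is not of type $(0,1)$, then the coefficient of $t_1^kt_2$ in $\Phi$ is non-zero for infinitely many $k$. The same holds with the indices exchanged. Hence, unless both curves are disks, $\Phi$ is not produced by finitely many curves with weights divisible by $t_1t_2$, whatever their multiple covers contribute.
\end{prop}

\begin{proof}
Set $a=s$, and send a link diagram to its homology class times $s^{\mathrm{writhe}}$. This is an algebra homomorphism to the quantum torus, in which the horizontal and vertical classes satisfy $XY=s^2YX$. We send the cores of the solid tori to $1$. On the horizontal curve, $P_n$ and $W_{(n)}$ map to $X^n$, and all other $W_\lambda$ with $\lambda\vdash n$ map to zero.

Let $f(t_1X)$ be the image of $\Psi_1$, and put $R(X)=f(s^2X)/f(X)$. The coefficient of $t_2$ in the image of $\Phi$ is a non-zero multiple of $Y(R(t_1X)-1)$. With the indices exchanged we find $(R(t_2Y)-1)X$, where $R$ is now formed from $\Psi_2$. So it suffices to show that $R$ is not a polynomial when $m=2g+l-1\geq1$.

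For $\Psi^{\pm(g,l)}$ we have
\[
R(X)=\prod_{j=0}^m\big(1-s^{m+1-2j}X\big)^{\mp(-1)^j\binom mj},
\]
which has a pole. For $Z^{(g,l)}$, the coefficient $f_n=\zeta_{(n)}^{m-1}$ of $f$ has degree $(m-1)n^2$ in $s$. If $R=1+R_1X+\dots+R_rX^r$, then $(s^{2n}-1)f_n=\sum_{i=1}^rR_if_{n-i}$. For large $n$ the left side has larger degree in $s$ than the right side, a contradiction.
\end{proof}

\subsection{The partition function of a link}

\begin{proof}[Proof of Corollary \ref{cor:links}]
Let $M$ be the disjoint union of $S^3$ and $l$ solid tori. Then $\Psi_L$ is the partition function of $l$ annuli of weight $t$ in $M$. Call the part of a boundary that lies in $S^3$ \emph{inner}. We change inner crossings by Theorem \ref{thm:crossing} and Remark \ref{rmk:mirror}. All weights keep the form $\pm a^kt^d$, and every curve keeps a boundary circle in the solid tori.

Suppose that the inner boundaries of the curves of degree less than $d$ together form an unlink. Changing a self-crossing of a curve of degree $d$ replaces it by two curves of degree $d$, with the switched and the smoothed boundary, and by curves of higher degree. By following finite skein resolution trees, we arrange that the inner boundary of each single curve of degree $d$ is an unlink.

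Changing a crossing between two different curves, one of them of degree $d$, returns these two curves and otherwise creates only curves of degree greater than $d$. Finitely many such changes split the inner boundary of each curve of degree $d$ from those of all other curves of degree at most $d$. The configuration in degrees less than $d$ is unchanged up to isotopy. By induction, we obtain a configuration in which any finitely many inner circles form an unlink.

By (H3), a framing twist acts on $W_\lambda$ by a scalar, so it can be moved from one boundary circle of a curve to another. We may thus assume that all inner circles are zero-framed. Now remove the inner circles of each curve by Remark \ref{rmk:several}.
\end{proof}

\end{document}
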